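\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\vk}{\varkappa}
\newcommand{\til}{\tilde}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ran}{Ran}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Rearranged Coulomb Potentials]{Absolutely Continuous Spectrum for
Rearranged Coulomb Potentials}
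\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification}. Primary: 35J10;
Secondary: 35P25, 81Q10}
\thanks{{\it Key words}. Schr\"odinger operator, absolutely continuous spectrum,
Szeg\H o condition, decreasing rearrangement}

\begin{abstract}
A potential $V$ on $\R^d$ preserves the absolutely continuous spectrum if the
absolutely continuous part of $-\Delta+V$ is unitarily equivalent to $-\Delta$.
Let $d\ge3$ and let $\tau$ be non-increasing and slowly varying. We prove that all
bounded potentials whose decreasing rearrangement obeys $V^*(r^d)\le\tau(r)/r$
preserve it if and only if
\[
\int_1^\infty \tau(r)^2\,\frac{dr}r<\infty .
\]
When the integral diverges, one of them has no absolutely continuous spectrum.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

We study the absolutely continuous (a.c.) spectrum of the Schr\"odinger operator
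\[
H=-\Delta+V
\]
on $L^2(\R^d)$, with $V$ real and bounded and $d\ge3$. We say that $V$
{\it preserves the a.c.~spectrum} if the a.c.~part of $H$ is unitarily equivalent to
$-\Delta$. Thus it has infinite multiplicity at almost every positive energy and
is absent at negative energies.

The question is how small $V$ must be for this to happen, when nothing is known
about its sign, smoothness or oscillation. We measure size by the decreasing
rearrangement $V^*(t)=\inf\{\lambda: |\{|V|>\lambda\}|\le t\}$. It determines all
Lebesgue norms of $V$, as well as the Lorentz norms
\[
\|V\|_{d,q}^q=\int_0^\infty \bigl(t^{1/d}V^*(t)\bigr)^q\,\frac{dt}t .
\]

On the line, Deift-Killip \cite{DK} proved that $L^2$ potentials leave $[0,\infty)$
in the a.c.~spectrum, and this is optimal on the power scale \cite{KU}. Simon
\cite[Problem 8]{Sim2} conjectured that in higher dimensions the corresponding
condition is
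\begin{equation}\label{1.1}
\int V(x)^2(1+|x|)^{1-d}\,dx<\infty .
\end{equation}
Many partial results followed (see the survey \cite{Den2}). They rely on
oscillation of $V$ \cite{Den1,LNS}, on its regularity \cite{Per}, on positivity
\cite{DKu}, or on averaging over a coupling constant \cite{Saf}. Recently, however,
Becker-Yang \cite{BY} disproved the conjecture. They showed that \eqref{1.1}, and
even a stronger weighted $L^2$ condition, allows pure point spectrum. So the
correct size condition remains to be found.

The known sufficient conditions on size alone come from scattering theory. The
method of Cook \cite{Cook} and Kuroda \cite{Kur} (see also \cite{Hor} and
\cite[Section XI.4]{RS}) produces wave operators if $V\in L^p$ with $p<d$, or if
$\int V^2(1+|x|)^{2-d+\eps}dx<\infty$ for some $\eps>0$. Among the Lorentz spaces
it reaches $L^{d,1}$. All this is just short of the Coulomb rate
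$V^*(r^d)\sim1/r$, and we will locate the threshold exactly.

Let $\tau:[1,\infty)\to(0,1]$ be non-increasing, with $\tau(2r)/\tau(r)\to1$ as
$r\to\infty$. Put $F(r)=\tau(r)/r$ for $r\ge1$ and $F(r)=\tau(1)$ for $r\le1$, and
let $\cV_\tau$ be the set of real $V$ with
\[
V^*(r^d)\le F(r)\qquad\text{for all }r>0 .
\]

\begin{theorem}\label{T1.1}
Let $d\ge3$.

{\rm(i)} If $\int_1^\infty\tau(r)^2\,dr/r<\infty$, then every $V\in\cV_\tau$
preserves the a.c.~spectrum.

{\rm(ii)} If $\int_1^\infty\tau(r)^2\,dr/r=\infty$, then there is $V\in\cV_\tau$,
tending to $0$ at infinity, for which $H$ has no a.c.~spectrum.
\end{theorem}

{\it Remarks.}
1. For $\tau(r)=(1+\ln r)^{-\gamma}$ the a.c.~spectrum is preserved precisely when
$\gamma>\frac12$. Cook's method needs $\gamma>1$.

2. The potential in (ii) is dominated by $F$ in distribution. We make no claim
about the smaller class defined by the pointwise bound $|V(x)|\le F(|x|)$.
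\smallskip

Part (i) is a special case of the next result, which needs no regular majorant.

\begin{theorem}[=Theorem \ref{T3.4}]\label{T1.2}
If $d\ge3$, $V$ is bounded and
\begin{equation}\label{1.2}
\int\Bigl(|V(x)|^d+V(x)^2(1+|x|)^{2-d}\Bigr)dx<\infty,
\end{equation}
then $V$ preserves the a.c.~spectrum.
\end{theorem}

Indeed, by the Hardy-Littlewood rearrangement inequality every bounded
$V\in L^{d,2}$ satisfies \eqref{1.2}, and $\cV_\tau\subset L^{d,2}$ in case (i). Using
also (ii) with $\tau(r)=(1+\ln r)^{-1/2}$, we obtain

\begin{corollary}
Let $d\ge3$. All bounded potentials in $L^{d,q}(\R^d)$ preserve the a.c.~spectrum
if and only if $q\le2$.
\end{corollary}

Theorem \ref{T1.2} is proved by bounding a Szeg\H o integral. Following Denisov
\cite{Den1}, we use subharmonicity of the far-field amplitude in the wave number,
and we remove a truncation of $V$ by the semicontinuity of the Szeg\H o integral, as
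in Killip-Simon \cite{KS}. The new ingredient is a single weight which absorbs the
potential and the cross term in the energy identity, for all complex wave numbers
at once.

Theorem \ref{T1.1}(ii) is proved in two steps. First, many weak gratings
concentrate an outgoing wave on a small set of directions. The mechanism is that
of Riesz products \cite{Zyg}, and it is the source of the square in
$\int\tau^2dr/r$. On the small set we can afford a much stronger potential. In the
second step we use it to catch the wave in thin channels and send it back. Channels
of this kind, running to infinity, were used by Yafaev \cite{Yaf1} to break
asymptotic completeness, and steering waves by a decaying potential is also the
theme of \cite{BY}. The final category argument is modeled on Simon \cite{Sim1}.

Section \ref{S2} constructs the weight, and Section \ref{S3} derives Theorem
\ref{T1.2}. Sections \ref{S4} and \ref{S5} contain the two steps just described, and
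Section \ref{S6} completes the proof of Theorem \ref{T1.1}. The last three sections
are independent of Sections \ref{S2} and \ref{S3} and have their own notation.

Throughout, $n=d-1$, $c_d=n(n-2)/4\ge0$ and $x=r\theta$, with $\theta$ on the unit
sphere $S$. The measure $d\theta$ has total mass $1$, and $\nabla_S$, $\Delta_S$ are
the gradient and the Laplacian of $S$. We will use repeatedly that
\begin{equation}\label{1.3}
(-\Delta-k^2)\bigl(r^{-n/2}e^{ikr}a\bigr)=r^{-n/2}e^{ikr}
\bigl(-\partial_r^2a-2ik\partial_ra-r^{-2}\Delta_Sa+c_dr^{-2}a\bigr).
\end{equation}

\section{Control of the potential by a weight}\label{S2}

Let $d\nu=dr\,d\theta$, a constant multiple of $|x|^{1-d}dx$. In this section we
dominate $V$ by the kinetic energy and the radial derivative of a weight. We begin
with non-negative $W\in L^1(\nu)\cap L^d(dx)$. The idea is to let each piece of $W$
cast a shadow in the outward direction.

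\begin{lemma}\label{L2.1}
For each $M\ge1$ there are $\eta_0,C>0$ with the following property. Let
$0\le W\le\eta_0$ vanish for $r\le r_0$, where $r_0\ge1/\eta_0$, and let
$\mathcal N=\int(W|x|^{1-d}+W^d)dx<\infty$. Then there is a locally Lipschitz
$\varphi\ge0$, vanishing for $r\le r_0/2$, such that
\begin{equation}\label{2.1}
M|\nabla\varphi|^2\le\partial_r\varphi,\qquad
\int_S\varphi(\infty,\theta)\,d\theta\le C\mathcal N,
\end{equation}
and for all $b\in H^1_{\rm loc}$
\begin{equation}\label{2.2}
\int W|b|^2d\nu\le\int_{r\ge r_0/2}\bigl(\tfrac14|\nabla b|^2+\partial_r\varphi\,|b|^2\bigr)d\nu .
\end{equation}
\end{lemma}

\begin{proof}
We use a covering as in Rozenblum \cite{Roz}. For $|x|\ge r_0$ let $\ell(x)$ be the
largest $\ell\le|x|^{1/2}$ with $\ell\|W\|_{L^d(B(x,\ell))}\le c_0$, where
$c_0=c_0(d)$ is small. If $\eta_0$ is small, then $\ell(x)\ge1$. The Besicovitch
theorem, applied on dyadic shells, gives a locally finite cover of $\{r\ge r_0\}$ by
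closed balls $B=B(x_B,\ell_B)$ of this type, with overlap bounded in terms of $d$.

Let $m_B$ be the mean of $W$ over $B$. Then $m_B\le\eta_0$, and
$m_B\le C\ell_B^{-2}$ by H\"older's inequality. If $b_B$ is the mean of $b$, the
Poincar\'e-Sobolev inequality gives
$\|b-b_B\|^2_{L^{2d/(d-1)}(B)}\le C\ell_B\|\nabla b\|^2_{L^2(B)}$. Hence
\[
\int_BW|b|^2dx\le Cc_0\int_B|\nabla b|^2dx+2m_B\int_B|b|^2dx .
\]
On each ball $|x|^{1-d}$ is constant up to a bounded factor. Summing over the balls,
we get \eqref{2.2} with $\partial_r\varphi$ replaced by
$h(x)=C_1\max_{B\ni x}m_B$, where $C_1=C_1(d)$ and $h=0$ outside the balls.

With a small $c_1=c_1(M)$, define for $r\ge t$
\[
\varphi_t(r,\theta)=\max_{\theta'\in S}
\Bigl[h(t\theta')-c_1\bigl(1+\sqrt{t/r}\bigr)|\theta-\theta'|^2\Bigr]_+,
\]
and let $\varphi(r,\theta)=\int_0^r\varphi_t(r,\theta)\,dt$. The $\varphi_t$ are
uniformly Lipschitz in $(r,\theta)$ and non-decreasing in $r$, and a.e.
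\[
\partial_r\varphi=\varphi_r(r,\theta)+\int_0^r\partial_r\varphi_t\,dt\ge h .
\]
This proves \eqref{2.2}. At a point where $\varphi_t$ is positive and
differentiable, let $D=|\theta-\theta'|$ for a maximizer $\theta'$. Then
\[
\partial_r\varphi_t=\tfrac12c_1t^{1/2}r^{-3/2}D^2,\qquad
|\nabla_S\varphi_t|\le4c_1D,\qquad c_1D^2\le C_1\eta_0 .
\]
So $\partial_r\varphi\le2C_1\eta_0$ and
$|\nabla_S\varphi_t|^2\le32c_1t^{-1/2}r^{3/2}\partial_r\varphi_t$. By the
Cauchy-Schwarz inequality $|\nabla_S\varphi|^2\le64c_1r^2\partial_r\varphi$. Thus
$|\nabla\varphi|^2\le(64c_1+2C_1\eta_0)\partial_r\varphi$, and the first part of
\eqref{2.1} holds if $c_1$ and $\eta_0$ are small.

For the second part, bound the maximum over the balls by their sum. A ball $B$
contributes for $t$ in an interval of length $2\ell_B$. Its contribution is at most
$C_1m_B$ and is supported in a cap of radius
$C(\ell_B/|x_B|+\sqrt{m_B})\le C/\ell_B$. Hence
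\[
\int_S\varphi(\infty,\theta)\,d\theta\le C\sum_Bm_B\ell_B^{1-n}
=C\sum_B\ell_B^{-2n}\int_BW\,dx .
\]
If $\ell_B^2=|x_B|$, the term for $B$ is at most $C\int_BW|x|^{1-d}dx$. Otherwise
$\ell_B\|W\|_{L^d(B)}=c_0$, and the term is at most
$C\ell_B^{-d}=Cc_0^{-d}\int_BW^ddx$.
\end{proof}

\begin{definition}
We call $V$ {\it $\eta$-small} if it vanishes for $r\le1/\eta$ and
\[
\|V\|_\infty+\int\bigl(|V|^d+V^2|x|^{2-d}\bigr)dx\le\eta .
\]
\end{definition}

Such $V$ need not be in $L^1(\nu)$. It is therefore essential that $\int V\,d\nu$
appears below with an exact coefficient.

\begin{proposition}\label{P2.3}
Let $M\ge1$ and $r_1^{3/2}\ge3M$. Let $V$ be compactly supported and $\eta$-small,
with $\eta\le\eta(M,r_1)$. Then there is a locally Lipschitz function $\Phi$ on
$\{r\ge r_1\}$ which is bounded below, vanishes at $r=r_1$, and has
$\partial_r\Phi,|\nabla\Phi|^2\in L^1(\nu)$. Its limit
$\Phi_\infty(\theta)=\Phi(\infty,\theta)$ satisfies
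\begin{equation}\label{2.3}
\int_S\Phi_\infty\,d\theta\le-\frac12\int V\,d\nu+C_M\eta+2r_1^{-1/2}.
\end{equation}
For all bounded $b$ with $\nabla b\in L^2(\nu)$,
\begin{equation}\label{2.4}
\int_{r\ge r_1}\Bigl[\tfrac12|\nabla b|^2+
\bigl(2\partial_r\Phi+V-M|\nabla\Phi|^2-r^{-3/2}\bigr)|b|^2\Bigr]d\nu\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $V_1=V$ where $|V|\le1/r$ and $V_1=0$ elsewhere, and let $V_2=V-V_1$. Then
$|V_2|r^{1-d}\le|V|^d$. On each sphere we smooth $V_1$ at the angular scale
$r^{-1/2}$. Put
\[
\bar V(r)=e^{\Delta_S/r}V_1(r),\qquad
G(r)=\int_0^{1/r}\nabla_Se^{s\Delta_S}V_1(r)\,ds,\qquad
\psi(r)=-\frac12\int_0^r\bar V(t)\,dt .
\]
Then $V_1-\bar V=-\operatorname{div}_SG$, so
\begin{equation}\label{2.5}
\int_S(V_1-\bar V)|b|^2d\theta\ge-\int_S\bigl(\tfrac14|\nabla b|^2+4r^2|G|^2|b|^2\bigr)d\theta .
\end{equation}
The operator $\nabla_Se^{s\Delta_S}$ has norm at most $Cs^{-1/2}$ on $L^p(S)$ for
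$p=2,\infty$ and $s\le1$. For these $p$ we get
\[
r\|G(r)\|_p\le Cr^{1/2}\|V_1(r)\|_p,\qquad
\frac1r\|\nabla_S\psi(r)\|_p\le\frac Cr\int_0^rt^{1/2}\|V_1(t)\|_p\,dt .
\]
Let $W_1=4r^2|G|^2+3M|\nabla\psi|^2$. The case $p=\infty$ gives $W_1\le C/r$. The case
$p=2$ and Hardy's inequality give $\int W_1d\nu\le C\int rV^2d\nu\le C\eta$. Also
$W_1^d\le CW_1r^{1-d}$. So Lemma \ref{L2.1}, with $3M$ in place of $M$, applies to
$W=W_1+|V_2|$ with $r_0=1/\eta\ge 2r_1$ and $\mathcal N\le C\eta$. With $\varphi$ from
that lemma, let
\[
\Phi=\psi+\varphi+\int_{r_1}^rt^{-3/2}dt .
\]
Since $\psi$ is bounded and $\bar V$ has the same spherical means as $V_1$, all
claims up to \eqref{2.3} follow. Finally,
\begin{align*}
2\partial_r\Phi+V&=(V_1-\bar V)+V_2+2\partial_r\varphi+2r^{-3/2},\\
M|\nabla\Phi|^2&\le3M|\nabla\psi|^2+\partial_r\varphi+r^{-3/2}.
\end{align*}
Together with \eqref{2.5} and \eqref{2.2}, this yields \eqref{2.4}.
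\end{proof}

\section{On an argument of Denisov}\label{S3}

We now insert the weight into the method of \cite{Den1}. Fix $0<k_0<\kappa<k_1$ and
$N\ge1$, and let
\[
D=\{k_0<|k|<k_1,\ \im k>0\},\qquad M=\max\{1,2k_0^{-2}\}.
\]
Let $f_1,\dots,f_N$ be distinct translates, along one axis, of a radial function
$0\le f\in C_c^\infty$, $f\not\equiv0$, all supported in the unit ball. Let $\mu$ be the
$N\times N$ spectral measure of $H$ for these vectors, and $\mu'$ the density of its
a.c.~part.

For now, $V$ is as in Proposition \ref{P2.3}, with $r_1\ge2$ and $\eta\le k_0^2/2$.
We write
\[
u_j=(H-k^2)^{-1}f_j=r^{-n/2}e^{ikr}a_j .
\]
Since $V$ has compact support, the following facts are standard (see \cite{Yaf2}).
As $r\to\infty$ we have $a_j\to A_j(k,\theta)$ and $\nabla a_j=O(1/r)$, uniformly in
$\theta$. The amplitude $A_j$ is analytic in $D$ and continuous on $\bar D$, with
$A_j(-\bar k)=\overline{A_j(k)}$. For real $k>0$, the matrix $\mu'(k^2)$ is a constant
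times $k$ times the Gram matrix of the $A_j(k)$ in $L^2(S)$.

Put $\zeta=i/k$, so that $\eps=\re\zeta\ge0$ on $\bar D$, and let
\[
\til A_j(k,\theta)=A_j(k,\theta)\,e^{-\zeta\Phi_\infty(\theta)} .
\]
This is an $L^2(S)$-valued function, analytic in $D$ and continuous on $\bar D$. For
real $k$ the $\til A_j$ and the $A_j$ have the same Gram matrix. We drop the index $j$
in the next two lemmas.

\begin{lemma}\label{L3.1}
Let $k\in\bar D$ with $\im k>0$, and let $g\in C^1(S)$ be real. Suppose that either
$g=0$, or $k=i\kappa$ and $2|\nabla_Sg|^2\le r_1^{1/2}$. Then
\[
\int_S|\til A|^2e^{-2g}d\theta\le
\int_S\bigl(|a|^2-\re(\zeta\bar a\,\partial_ra)\bigr)e^{-2g}d\theta\,\Big|_{r=r_1}.
\]
\end{lemma}

\begin{proof}
By \eqref{1.3}, for $r\ge r_1$
\begin{equation}\label{3.1}
-\partial_r^2a-r^{-2}\Delta_Sa-2ik\partial_ra+(V+c_dr^{-2})a=0 .
\end{equation}
Let $\phi=\eps\Phi+g$ and $b=ae^{-\phi}$. Then $b$ is bounded and
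$\nabla b\in L^2(\nu)$. Multiply \eqref{3.1} by $\zeta\bar ae^{-2\phi}$, take the real
part and integrate against $d\nu$. Since $-2ik\zeta=2$, the right side of the claimed
inequality minus its left side equals
\[
\int_{r\ge r_1}\Bigl[\re\bigl(\zeta\nabla a\cdot\nabla(\bar ae^{-2\phi})\bigr)
+\eps\bigl(2\partial_r\Phi+V+c_dr^{-2}\bigr)|b|^2\Bigr]d\nu .
\]
The first term of the integrand is at least
\[
\eps|\nabla b|^2-\eps|\nabla\phi|^2|b|^2-2|\im\zeta|\,|\nabla\phi|\,|b|\,|\nabla b| .
\]
In both cases this is at least
$\eps\bigl[\frac12|\nabla b|^2-(2|\zeta|^2|\nabla\Phi|^2+r^{-3/2})|b|^2\bigr]$. So the
integral is non-negative by \eqref{2.4}.
\end{proof}

Let $u^0$, $a^0$, $A^0$ be the above functions for $V=0$ and $k=i\kappa$. If $f_j$ is
centered at $x_j$, then $A_j^0$ is a positive multiple of $e^{\kappa\theta\cdot x_j}$.
In particular, the $A^0_j$ are linearly independent.

\begin{lemma}\label{L3.2}
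If first $\eta\to0$ and then $r_1\to\infty$, then $\til A(i\kappa)\to A^0$ in $L^2(S)$,
uniformly in $V$.
\end{lemma}

\begin{proof}
The function $u-u^0=-(H+\kappa^2)^{-1}Vu^0$ has $L^2$ norm $O(\eta)$ and solves the
free equation for $r<1/\eta$. So in the stated limit $a\to A^0$ and $\partial_ra\to0$
on the sphere $r=r_1$. Lemma \ref{L3.1} with $g=\ln A^0$ gives
\begin{equation}\label{3.2}
\int_S(\til A/A^0)^2d\theta\le1+o(1).
\end{equation}

Next, $u>0$, and $u\ge cu^0$ near infinity by the maximum principle. Thus $A>0$. By
\eqref{3.1}, $p=\ln a$ satisfies
\[
-\partial_r^2p-r^{-2}\Delta_Sp+2\kappa\partial_rp=|\nabla p|^2-V-c_dr^{-2}.
\]
Dropping $|\nabla p|^2$ and integrating over $r\ge r_1$, we find
\[
\int_S\ln(A/A^0)\,d\theta\ge-\frac1{2\kappa}\int V\,d\nu-o(1).
\]
Here $\zeta=1/\kappa$, so \eqref{2.3} cancels the integral of $V$ and gives
$\int_S\ln(\til A/A^0)\,d\theta\ge-o(1)$. Now combine this with \eqref{3.2} and the
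inequality $(t-1)^2\le t^2-1-2\ln t$.
\end{proof}

We can now prove a local Szeg\H o condition, without assuming compact support.

\begin{proposition}\label{P3.3}
There is $\eta=\eta(k_0,k_1,N)>0$ such that for every $\eta$-small $V$ and every
compact interval $J\subset(k_0^2,k_1^2)$
\[
\int_J\ln\det\mu'(E)\,dE>-\infty .
\]
\end{proposition}

\begin{proof}
Suppose first that $V$ has compact support. No constant below depends on $V$. Let
$\mathcal G(k)=\|\til A_1\wedge\dots\wedge\til A_N\|^2$ be the Gram determinant. Then
$\ln\mathcal G$ is subharmonic in $D$. By Lemma \ref{L3.2} we can fix $r_1$ and $\eta$
so that $\mathcal G(i\kappa)\ge c>0$.

On the two arcs of $\partial D$ we have $\|u_j\|\le C/\im k$, because
$H\ge-k_0^2/2$. By elliptic regularity near $r=r_1$ and Lemma \ref{L3.1} with $g=0$,
\[
\ln\mathcal G(k)\le C+2N\ln(1/\im k)
\]
there. On the two real segments $\ln\mathcal G(k)=\ln\det\mu'(k^2)+O(1)$, and the
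positive part of this has a bounded integral because $\mu$ has fixed total mass. The
harmonic measure of $D$ at $i\kappa$ has a bounded density, which is bounded below
away from the corners. Hence the sub-mean value inequality gives
\begin{equation}\label{3.3}
\int_{J'}\bigl|\ln\det\mu'\bigr|\,dE\le C_{J'}
\end{equation}
for all compact $J'\subset(k_0^2,k_1^2)$.

In general let $\mu_m$ correspond to $V1_{\{r\le m\}}$, so that $\mu_m\to\mu$ weakly.
We recall the semicontinuity argument (cf.~\cite{KS}). Let $h_t\ge0$ be a standard
mollifier. As $\ln\det$ is monotone and concave,
$\ln\det(\mu_m*h_t)\ge(\ln\det\mu_m')*h_t$. So \eqref{3.3} gives
$\int_J\ln\det(\mu_m*h_t)\,dE\ge-C$ for small $t$. The positive parts of these
integrands are uniformly integrable, since $\operatorname{tr}(\mu_m*h_t)$ is bounded
in $L^1$. Let $m\to\infty$ and then $t\to0$, using Fatou's lemma each time and the
fact that $\mu*h_t\to\mu'$ a.e.
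\end{proof}

\begin{theorem}\label{T3.4}
Every bounded $V$ satisfying \eqref{1.2} preserves the a.c.~spectrum.
\end{theorem}

\begin{proof}
Given $k_0,k_1,N$, take $\eta$ from Proposition \ref{P3.3}. Let $V'=V$ where
$r\ge R$ and $|V|\le\eta/2$, and $V'=0$ elsewhere. For large $R$ this is $\eta$-small.
So the a.c.~part of $H'=-\Delta+V'$ has multiplicity at least $N$ a.e.~on
$(k_0^2,k_1^2)$.

The difference $V-V'$ is bounded and integrable, and the kernels of $e^{-H}$ and
$e^{-H'}$ are dominated by a multiple of that of $e^\Delta$. Hence
$|V-V'|^{1/2}e^{-H}$ and $|V-V'|^{1/2}e^{-H'}$ are Hilbert-Schmidt. Therefore
$P_H(J)(H-H')P_{H'}(J)$ is trace class for all bounded intervals $J$, where $P$
denotes spectral projections. For operators with equal domains this implies that the
a.c.~parts are unitarily equivalent (Birman's theorem, \cite[Theorem XI.10]{RS}).
Since $k_0,k_1,N$ are arbitrary and $\sigma_{\rm ess}(H)=[0,\infty)$, the proof is
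complete.
\end{proof}

\section{Concentration of outgoing waves}\label{S4}

From now on $\int_1^\infty\tau^2dr/r=\infty$. Slow variation implies that for each
$\eps>0$
\begin{equation}\label{4.1}
\tau(tr)\ge c_\eps t^{-\eps}\tau(r)\qquad(r,t\ge1).
\end{equation}
We measure potentials in the norm
\[
\|V\|_\tau=\sup_{0<|E|<\infty}\frac1{|E|F(|E|^{1/d})}\int_E|V|\,dx .
\]
It dominates $\|V\|_\infty$, and its unit ball lies in $\cV_\tau$. Conversely,
\eqref{4.1} shows that
\begin{equation}\label{4.2}
V^*(Cr^d)\le\lambda F(r)\ \text{ for all }r>0
\qquad\Longrightarrow\qquad\|V\|_\tau\le C'\lambda .
\end{equation}

Fix a compact interval $I\subset(0,\infty)$ of wave numbers. We will construct
approximate solutions for all $k\in I$ at once. For a family $e\in C^1(I;L^2(\R^d))$
let $\|e\|_*$ be the infimum of $\sum_l\|g_l\|_{C^1(I;L^2)}$ over all finite
decompositions
\[
e(k)=\sum_le^{i\omega_l(k)}g_l(k),\qquad\omega_l\in C^1(I;\R).
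\]
This is unchanged by complex conjugation and by phases $e^{i\omega(k)}$. If
$e=r^{-n/2}e^{ikr}h$ is supported in a shell $l\le r\le l+1$, then factoring out
$e^{ikl}$ gives
\begin{equation}\label{4.3}
\|e\|_*\le C\sup_{k,r}\bigl(\|h\|_{L^2(S)}+\|\partial_kh\|_{L^2(S)}\bigr).
\end{equation}
We estimate errors by summing \eqref{4.3} over the shells.

Let $\vt\in[0,\pi]$ be the polar angle on $S$, and let $\cA$ be the set of real
$a\in C^\infty(S)$ which vanish near the two poles. Functions of $\vt$ will be defined
on $\T=\R/2\pi\mathbb Z$. The norms $\|\cdot\|_p$ and the measure of subsets of $\T$
refer to normalized Lebesgue measure. For $a\in\cA$, a function $b(k,r,\vt)$ and a
potential $W(r,\vt)$, let
\[
\mathcal E(a,b,W)=(-\Delta+W-k^2)\bigl(r^{-n/2}e^{ikr}ab\bigr).
\]
By \eqref{1.3} and $|\nabla_S\vt|=1$,
\begin{equation}\label{4.4}
\begin{gathered}
\mathcal E(a,b,W)=r^{-n/2}e^{ikr}\bigl(a\mathcal Mb+r^{-2}(a_0b+a_1\partial_\vt b)\bigr),\\
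\mathcal M=-\partial_r^2-2ik\partial_r-r^{-2}\partial_\vt^2+W,
\end{gathered}
\end{equation}
with bounded functions $a_0,a_1$ determined by $a$. Constants $C$ may depend on
$d,I,\tau$, and constants $C_a$ also on $a$.

\begin{definition}
A triple $(B,\Lambda,G)$ is an {\it $\eps$-profile} if $\Lambda\ge1/\eps$ is a power of
$2$, $G\subset\T$ is a union of closed intervals of the grid with mesh $2\pi/\Lambda$,
and $B\in C^\infty(\T)$ is real, supported in $G$, and satisfies
$|B'|\le\eps\Lambda$ and $|B''|\le\eps\Lambda^2$.
\end{definition}

The next lemma shrinks $G$ by the factor $\eps$ and uses up only a polynomial (in
$1/\eps$) amount of $\int\tau^2dr/r$.

\begin{lemma}\label{L4.2}
Let $\eps$ be small, let $(B,\Lambda,G)$ be an $\eps$-profile with $\|B\|_2\le2$, and
let $\tau_0\ge\tau(\Lambda^2)$. Then there are an $\frac\eps2$-profile
$(\til B,\til\Lambda,\til G)$, a real $W$ supported in
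$\{\Lambda^2\le r\le\til\Lambda^2,\ \vt\in G\}$, a smooth real $\omega(k)$, and a
smooth $b$, equal to $B$ near $r=\Lambda^2$ and to $e^{i\omega}\til B$ near
$r=\til\Lambda^2$, such that

{\rm(i)} $|W|\le\eps F(r)/\tau_0$;

{\rm(ii)} $|\til G|\le\eps|G|$, \ $\til\Lambda\ge\Lambda/\eps$, \
$\|\til B\|_2\le\|B\|_2+C\eps$, \ $\|\til B\|_\infty\le\eps^{-C}\|B\|_\infty$;

{\rm(iii)} $\int_{\Lambda^2}^{\til\Lambda^2}\tau^2dr/r\le
\tau_0^2\bigl(\eps^{-C}+2\ln(1+\|B\|_\infty)\bigr)$;

{\rm(iv)} $\|1_{\{\Lambda^2\le r\le\til\Lambda^2\}}\mathcal E(a,b,W)\|_*\le C_a\eps$
for all $a\in\cA$.
\end{lemma}

\begin{proof}
{\it Parameters.} Let $L=\eps^{-A_1}$, and let $Q$ be the power of $2$ in
$[\eps^{-A},2\eps^{-A})$. We take $A_1$ large and then $A$ much larger. The letter $P$
stands for powers of $1/\eps$ whose exponents do not depend on $A$. For $j\ge1$ put
\[
\lambda_j=Q^j\Lambda,\qquad r_j=\frac{\lambda_j^2}{2L},\qquad
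\sigma_j=\eps^A\,\frac{\tau(r_j)}{\tau_0}\le\eps^A .
\]
Since $\sum\tau(r_j)^2=\infty$, we can choose $N$ so that $K=\sum_{j\le N}\sigma_j^2$
lies between $12\ln\frac1\eps$ and $13\ln\frac1\eps$. All sums below are over
$j\le N$. Let $\til\Lambda$ be the least power of $2$ that is at least
$Q(1+\|B\|_\infty)\lambda_N$. Then (iii) follows from
\[
\int_{r_j}^{r_{j+1}}\tau^2\,\frac{dr}r\le2\tau_0^2\eps^{-2A}\sigma_j^2\ln Q
\]
and the bound $\tau\le\tau_0$ on $[\Lambda^2,r_1]$ and $[r_N,\til\Lambda^2]$.

We need three elementary estimates. For small real $u_j$,
\begin{equation}\label{4.5}
\Bigl\|\exp\sum u_j\cos\lambda_j\vt\Bigr\|_1\le\exp\sum\bigl(\tfrac14u_j^2+C|u_j|^3\bigr).
\end{equation}
Indeed, $e^{u\cos y}\le(1+u\cos y+\frac14u^2\cos2y)e^{u^2/4+C|u|^3}$, and the product
of these trigonometric polynomials has mean $1$ by lacunarity. Lacunarity also gives
$\|\sum u_j\cos\lambda_j\vt\|_4^2\le C\sum|u_j|^2$ for all complex $u_j$
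\cite[Chapter V]{Zyg}. Finally, $B$ varies by at most $2\pi\eps$ on a grid interval, so
for every $g$ of period $2\pi/\Lambda$
\begin{equation}\label{4.6}
\|Bg\|_2\le(\|B\|_2+2\pi\eps)\|g\|_2 .
\end{equation}

{\it The new profile.} Let $X=\sum\sigma_j\cos\lambda_j\vt$ and $\Psi=e^{X-K/2}$. By
\eqref{4.5},
\[
\|\Psi\|_1\le2\eps^3,\qquad\|\Psi\|_2\le1+\eps,\qquad\|\Psi\|_4^4\le2\eps^{-26}.
\]
Multiply $\Psi$ by a smooth cutoff in $\ln\Psi$ which equals $1$ for
$2\eps\le\Psi\le\eps^{-14}$ and vanishes unless $\eps\le\Psi\le2\eps^{-14}$. The result
$\til\Psi$ satisfies $\|\Psi-\til\Psi\|_2\le C\eps$ and
$|\til\Psi^{(l)}|\le P\lambda_N^l$ for $l\le2$. Let $\til B=B\til\Psi$, and let $\til G$
consist of those intervals of the new grid which lie in $G$ and on which
$\til\Psi\not\equiv0$. On them $\Psi\ge\eps/2$. By periodicity and Markov's
inequality, $|\til G|\le4\eps^2|G|$. The rest of (ii) follows from \eqref{4.6}. The
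derivatives satisfy $|\til B^{(l)}|\le P\til\Lambda^l/Q$ for $l=1,2$, so we have an
$\frac\eps2$-profile.

{\it The potential.} Let $\chi_0$ be smooth and non-increasing, with $\chi_0=1$ on
$[0,1]$ and $\chi_0=0$ on $[2,\infty)$. With $s_j=\lambda_j^2/r$, put
\[
W_0=-r^{-2}\sum\sigma_j\lambda_j^2\,\chi_0(s_j/L)\cos\lambda_j\vt .
\]
Let $W=W_0$ on $\{\Lambda^2\le r\le\til\Lambda^2,\ \vt\in G\}$ and $W=0$ elsewhere. The
$j$th term vanishes for $r\le r_j$. By \eqref{4.1},
$\sum_{r_j\le r}\tau(r_j)r_j\le C\tau(r)r$. So $|W|\le CL\eps^AF(r)/\tau_0$, which
gives (i).

{\it The wave.} Let $\gamma_0,\gamma_1,\gamma_2$ be the functions of $s\ge0$ and
$k\in I$ which vanish for $s\ge2L$ and solve
\[
2ik\gamma_1'+\gamma_1=\chi_0(s/L),\qquad2ik\gamma_0'=\tfrac12\gamma_1^2,\qquad
2ik\gamma_2'+4\gamma_2=-\tfrac12\gamma_1^2 .
\]
Their derivatives of order at most three in $(s,k)$ are bounded by $P$. We have
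\[
\gamma_1(s)=\chi_0(s/L)+\frac1L\int_s^\infty e^{i(s-s')/2k}\chi_0'(s'/L)\,ds' .
\]
Thus $|\gamma_1|\le2$, and integration by parts gives $\gamma_1(0)=1+O(1/L)$ in
$C^1(I)$. Comparing derivatives shows that $\re\gamma_0=-\frac12(\re\gamma_1)^2$. Let
$f=\sum f_j$, where
\[
f_j=\sigma_j\gamma_1(s_j)\cos\lambda_j\vt+
\sigma_j^2\bigl(\gamma_0(s_j)+\gamma_2(s_j)\cos2\lambda_j\vt\bigr).
\]
Since $\re\gamma_0\le0$ and $\sigma_j|\gamma_2|\le1$, \eqref{4.5} and the
Cauchy-Schwarz inequality give
\begin{equation}\label{4.7}
\|e^f\|_4\le e^{C_0K},\qquad\|\partial_kf\|_4\le P,
\end{equation}
with an absolute constant $C_0$. A computation yields
\begin{gather*}
\mathcal M(Be^f)=Be^f\mathcal B-r^{-2}e^f(B''+2B'\partial_\vt f),\\
\mathcal B=-\partial_r^2f-(\partial_rf)^2-2ik\partial_rf
-r^{-2}\bigl(\partial_\vt^2f+(\partial_\vt f)^2\bigr)+W_0 .
\end{gather*}
The equations for the $\gamma$'s say that the terms of order $\sigma_j$ and
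$\sigma_j^2$ in
$-2ik\partial_rf_j-r^{-2}(\partial_\vt^2f_j+(\partial_\vt f_j)^2)$ cancel the $j$th
term of $W_0$. Also $|\partial_r^2f|+|\partial_rf|^2\le Pr^{-2}$. Therefore
$\mathcal B=0$ for $r\le r_1$, and for $r\ge r_1$
\[
|\mathcal B|+|\partial_k\mathcal B|\le\frac P{r^2}\Bigl(1+\sum_{r_j\le r}
\Bigl[\sigma_j^3\lambda_j^2+\sum_{i<j}\sigma_i\sigma_j\lambda_i\lambda_j\Bigr]\Bigr).
\]
The sum of this over unit shells is at most $P(1/r_1+\eps^AK+K/Q)\le P\eps^A$. For
$r\ge r_1$, the remaining terms in $\mathcal M(Be^f)$ and in \eqref{4.4} add up to at
most
\[
C_aP\Bigl(\frac{\Lambda^2}{r_1}+\Lambda\sum\frac{\lambda_j}{r_j}\Bigr)\le C_aP\eps^A .
\]
Here we used \eqref{4.6} and \eqref{4.7}. For $\Lambda^2\le r\le r_1$ we have $f=0$, and
the sum is at most $C_a\eps$. So (iv) holds with $Be^f$ in place of $b$.

It remains to change the wave in the last shell
$\til\Lambda^2-1\le r\le\til\Lambda^2$. Let $\omega=K\im\gamma_0(0)$. In this shell
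$s_j\le2\lambda_j^2/\til\Lambda^2$, so $f-i\omega=\ln\Psi+Y$ with
\[
Y=(\gamma_1(0)-1)X-\tfrac K2\bigl((\re\gamma_1(0))^2-1\bigr)
+\gamma_2(0)\sum\sigma_j^2\cos2\lambda_j\vt+O(P/Q).
\]
Hence $\|Y\|_4+\|\partial_kY\|_4\le CK/L+P\eps^A$. We have
$|e^{f-i\omega}-\Psi|\le|Y|(|e^f|+\Psi)$, and $e^{C_0K}\le\eps^{-13C_0}$. For large $A_1$
and $A$ it follows that $Be^{f-i\omega}-\til B$ has norm at most $C\eps$ in
$C^1(I;L^2(\T))$. So does its $r$-derivative, since
$|\partial_rf|+|\partial_k\partial_rf|\le P/r$. Let $b$ pass from $Be^f$ to
$e^{i\omega}\til B$ in this shell by a smooth cutoff in $r$. As $|W|\le\eps/r$ and
$|\til B''|\le\til\Lambda^2$, this adds at most $C_a\eps$ to the error.
\end{proof}

We repeat the lemma until the measure of $G$ is small compared to $\tau^d$.

\begin{proposition}\label{P4.3}
Let $\delta>0$ be small, $0<c\le1$, and let $\Lambda_0\ge1/\delta$ be a power of $2$.
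Then there are a $\delta$-profile $(B,\Lambda,G)$ with $\|B\|_2\le2$ and
$\Lambda\ge\Lambda_0$, a number $\phi\in[1/\Lambda,1]$ with
\begin{equation}\label{4.8}
|G|\le\phi,\qquad\phi^{1/d}\le c\,\tau(\Lambda^2),
\end{equation}
a real $W$ supported in $\Lambda_0^2\le r\le\Lambda^2$, a smooth real $\omega(k)$, and a
smooth $b$, equal to $1$ for $r\le\Lambda_0^2$ and to $e^{i\omega}B$ for
$r\ge\Lambda^2$, such that for all $a\in\cA$
\[
\|W\|_\tau\le C\delta,\qquad
\|1_{\{\Lambda_0^2\le r\le\Lambda^2\}}\mathcal E(a,b,W)\|_*\le C_a\delta .
\]
\end{proposition}

\begin{proof}
Let $\eps_i=2^{-i}\delta$, $\phi_0=1$ and $\phi_{i+1}=\eps_i\phi_i$. Start with the
profile $(1,\Lambda_0,\T)$. As long as $\tau(\Lambda_i^2)\le\phi_i^{1/d}/c$, apply
Lemma \ref{L4.2} to the $i$th profile, with $\eps=\eps_i$ and
$\tau_0=\phi_i^{1/d}/c$. By (ii) we keep $\|B_i\|_2\le2$, $|G_i|\le\phi_i$ and
$\Lambda_i\ge1/\phi_i$, and $\ln(1+\|B_i\|_\infty)=O(i^2)$.

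The process stops. Otherwise (iii) would give
\[
\int_{\Lambda_0^2}^\infty\tau^2\,\frac{dr}r\le
c^{-2}\sum_i\phi_i^{2/d}\bigl(\eps_i^{-C}+O(i^2)\bigr)<\infty,
\]
because $\phi_i\le2^{-i(i-1)/2}$. When it stops, \eqref{4.8} holds. We add up the
potentials and join the waves, multiplying each by the phase accumulated before it.
The errors sum to at most $C_a\delta$.

The $i$th potential $W_i$ is bounded by $\eps_i\phi_i^{-1/d}F(|x|)$. It is supported in
$|x|\ge\phi_i^{-1/d}$, in a cone which meets $S$ in measure at most $C\phi_i$. Since
$\tau$ is non-increasing, for $r\ge1$
\[
W_i^*(Cr^d)\le\eps_i\phi_i^{-1/d}F(\phi_i^{-1/d}r)\le\eps_iF(r),
\]
and also $\|W_i\|_\infty\le\eps_iF(1)$. So $\|W_i\|_\tau\le C\eps_i$ by \eqref{4.2}.
\end{proof}

\section{Closed waveguides}\label{S5}

Our goal in this section is a small potential which reflects all outgoing waves with
one and the same phase. Fix $R_0\ge1$ and a smooth function $\chi(r)$ with $\chi=0$ for
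$r\le R_0$ and $\chi=1$ for $r\ge R_0+1$. For $a\in\cA$ let
\[
v^\pm=\chi\,r^{-n/2}e^{\pm ikr}a,\qquad e^\pm=(-\Delta-k^2)v^\pm .
\]
By \eqref{1.3}, $e^\pm\in C^1(I;L^2)$, and the part of $e^\pm$ in $r\ge R$ has norm at
most $C_aR^{-1/2}$ in this space.

\begin{proposition}\label{P5.1}
For each small $\delta>0$ there are a real, bounded, compactly supported $W$,
vanishing for $r\le R_0$, a real $\Pi\in C^1(I)$, and a number $\ell\ge1/\delta$, such
that
\[
\|W\|_\tau\le C\delta,\qquad|\Pi'/\ell-1|\le\delta,
\]
and the following holds. For every $a\in\cA$ there is $u\in C^1(I;H^2(\R^d))$,
vanishing for $r\le R_0$, with
\[
\bigl\|(-\Delta+W-k^2)u-e^+-e^{i\Pi}e^-\bigr\|_*\le C_a\delta .
\]
\end{proposition}

\begin{proof}
We choose the parameters in this order: a transverse mode depending only on
$\delta$, a small $c$, a large $\Lambda_0$, and a large length $\rho$. Constants
$C_\delta$ and $O_\delta$ may depend on the mode, but not on the later choices. Apply
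Proposition \ref{P4.3} and put
\[
R=\Lambda^2,\qquad\alpha=\delta/\Lambda,\qquad w_0=\alpha R=\delta\sqrt R,\qquad
p=\tfrac3{11}.
\]

{\it Step 1: the transverse mode.} Let $\cQ=(-\frac12,\frac12)^n$. Take
$g,\eta\in C_c^\infty(\cQ)$ with values in $[0,1]$, such that
$\|g-1\|_{L^2(\cQ)}\le\delta$ and $\eta=1$ on a concentric cube $\cQ'$ containing the
support of $g$. For large $m$ let
\[
\psi=m^2(m^2-\Delta)^{-1}g,\qquad q=-m^2g/\psi\in C_c^\infty(\cQ).
\]
Then $0<\psi\le1$ and $(-\Delta+q)\psi=-m^2\psi$ on $\R^n$. So $-m^2$ is a simple
isolated eigenvalue. As $m\to\infty$, $\psi\to g$ in the Schwartz space. We can
therefore fix $m$ so that $\xi=\eta\psi$ has $\|\xi-1\|_{L^2(\cQ)}\le2\delta$, that
$\|(1+|z|)^4\psi\|_{L^2}\le C$, and that
\begin{equation}\label{5.1}
\|\eta\|_{C^2}\int_1^\infty\bigl\|(1+|z|)^4\psi\bigr\|_{H^1(\R^n\setminus t^p\cQ')}\,dt\le\delta^3 .
\end{equation}
For suitable real $E_1,E_2$ the equations
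\[
(-\Delta+q+m^2)\psi_1=(E_1-z_1)\psi,\qquad
(-\Delta+q+m^2)\psi_2=(E_1-z_1)\psi_1+E_2\psi
\]
have real Schwartz solutions. With $\psi_\beta=\psi+\beta\psi_1+\beta^2\psi_2$ and
$E(\beta)=-m^2+E_1\beta+E_2\beta^2$ we get, in the Schwartz space,
\begin{equation}\label{5.2}
(-\Delta+q+\beta z_1-E(\beta))\psi_\beta=O(\beta^3)\qquad(\beta\to0).
\end{equation}

{\it Step 2: cells.} In orthonormal coordinates $x=(s,y)\in\R\times\R^n$, call the
cone $\cC=\{s>0,\ y\in\alpha s\cQ\}$ a {\it cell}, and put $\xi_\cC=\xi(y/\alpha s)$.
Let $\cC'$ be the mirror image of $\cC$ in its face $y_1=\alpha s/2$, with the
reflected coordinates. We call $\cC\cup\cC'$, together with this face, a {\it brick}.
All bricks are congruent. For small $\alpha$ there are disjoint bricks covering all of
$S$ except a set of measure $\delta^2$. (Cover most of $S$ by small disjoint caps, and
use a slightly expanded lattice in each cap.) Then $\Xi=\sum\xi_\cC$ satisfies
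$\|1-\Xi\|_{L^2(S)}\le C\delta$. By averaging over rotations, we can rotate the packing
so that also
\[
\|B(\vt)(1-\Xi)\|_{L^2(S)}\le C\delta .
\]
Let $c_\cC=c_{\cC'}$ be the value of $aB$ at the center of the brick on $S$. Since
$|\nabla_S(aB)|\le C_a\Lambda$,
\begin{equation}\label{5.3}
\Bigl\|aB-\sum c_\cC\xi_\cC\Bigr\|_{L^2(S)}\le C_a\delta,\qquad
\alpha^n\sum c_\cC^2\le C_a .
\end{equation}
We discard the bricks whose center has $\vt\notin G$, for which $c_\cC=0$. At most
$C\phi\alpha^{-n}$ bricks remain.

{\it Step 3: a guide in each brick.} Take a smooth simple loop $\Gamma_1$, with a corner
only at the origin, in the plane sector between the axes of $\cC$ and $\cC'$. We
parametrize it by arc length $s\in[0,\ell_1]$. We require that it follow the axis of
$\cC$ for $s\le1$, stay in $|x|\ge1$ for $1\le s\le\ell_1-1$, and be reversed by the
reflection. Congruent loops are used in all bricks. Let
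$\Gamma(s)=\rho\Gamma_1(s/\rho)$, of length $\ell=\rho\ell_1$ and curvature $\vk(s)$.
We use tubular coordinates $(s,y)$ along $\Gamma$, with $y_1$ in the plane of the
loop. They agree with those of $\cC$ for $s\le\rho$.

Let $w_1$ be smooth and positive on $(0,\ell_1)$, symmetric about $\ell_1/2$, and equal
to $t^p$ for $t\le1$. The width of the guide is
$w(s)=w_0(\rho/R)^pw_1(s/\rho)$, so $w=w_0(s/R)^p$ for $s\le\rho$. For
$R\le s\le\ell-R$ we define the potential $w^{-2}q(y/w)$ and the wave
\begin{gather*}
U_\cC=w^{-n/2}e^{i\Sigma}Z(s,y/w),\qquad
\Sigma=ks+\Theta(s)+\frac{kw'|y|^2}{2w},\\
Z(s,z)=\eta(w_0z/w)\psi_\beta(z),\qquad\beta=2k^2\vk w^3,\qquad
\Theta(s)=-\int_R^s\frac{E(\beta)}{2kw^2}\,ds' .
\end{gather*}
Both are supported in $y\in(w^2/w_0)\cQ$. This tube lies in the brick, because
$w^2/w_0\le\alpha s$ for $R\le s\le\rho$, and $w^2/w_0=o(\rho)$ in the middle part
$\rho\le s\le\ell-\rho$. Let $U_{\cC'}$ be the mirror image of $U_\cC$. The reflection
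acts by $s\mapsto\ell-s$, so
\begin{equation}\label{5.4}
U_{\cC'}=e^{i\Pi_0}\overline{U_\cC},\qquad\Pi_0=k\ell+\Theta(\ell-R).
\end{equation}

Let $W$ be the sum of the potential from Proposition \ref{P4.3} and the guide
potentials. Let $t\ge1$ be a power of $2$. The straight parts of the guides with
$tR\le s\le2tR$, and their mirror images, carry a potential of size at most
$C_\delta R^{-1}t^{-2p}$. They have total volume at most $C\varrho^d$, where
\[
\varrho=\phi^{1/d}Rt^{(1+np)/d}\in[1,tR].
\]
By \eqref{4.2} their norm is at most
\[
\frac{C_\delta R^{-1}t^{-2p}}{F(\varrho)}\le
C_\delta\,\frac{\phi^{1/d}}{\tau(tR)}\,t^{-((d+1)p-1)/d}.
\]
As $d\ge3$ and $p>\frac14$, \eqref{4.1} and \eqref{4.8} show that the sum over $t$ is at
most $C_\delta c$. The same computation shows that the norm of the middle parts tends
to $0$ as $\rho\to\infty$. We fix $c$ with $C_\delta c\le\delta$. Then
$\|W\|_\tau\le C\delta$ for large $\rho$.

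{\it Step 4: the error along a guide.} With $h=1-\vk y_1$ we have
\[
\Delta=h^{-1}\partial_sh^{-1}\partial_s+\Delta_y-\vk h^{-1}\partial_{y_1}.
\]
Put $\cU=e^{-iks}U_\cC$. Then
\begin{align*}
e^{-iks}(-\Delta-k^2)U_\cC&=(-2ik\partial_s-\Delta_y+2k^2\vk y_1)\cU+\mathcal R,\\
\mathcal R&=-h^{-2}\partial_s^2\cU+O(\vk^2y_1^2+|\vk'y_1|)\,\cU\\
&\qquad+O(|\vk y_1|+|\vk'y_1|)\,\partial_s\cU+O(\vk)\,\partial_{y_1}\cU .
\end{align*}
The quadratic term in $\Sigma$ cancels the terms produced by the changing width, and we
obtain
\begin{gather*}
(-\Delta+W-k^2)U_\cC=w^{-n/2}e^{i\Sigma}\,T+e^{iks}\mathcal R,\\
T=w^{-2}\bigl(-\Delta_z+q+\beta z_1-E(\beta)\bigr)Z-2ik\partial_sZ+k^2ww''|z|^2Z .
\end{gather*}
We cut the guide into slices $l\le s\le l+1$ and factor out $e^{i(kl+\Theta(l))}$ on
each. The rest of the phase has $k$-derivative at most $C(1+|z|^2)$ on the straight
parts, and $O(1+|z|^2)$ in the middle part. So, as in \eqref{4.3}, it suffices to sum
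over the slices the transverse $L^2$ norms of the errors and their $k$-derivatives,
with this weight.

For $R\le s\le\rho$ we have $\vk=\beta=0$. With $t=s/R$, the first two terms of $T$ are
supported outside $t^p\cQ'$, and $1/s\le w^{-2}\le\delta^{-2}/R$. By \eqref{5.1} they
contribute at most $C\delta$. The third term contributes
$C\int_R^\infty w^2s^{-2}ds\le C\delta^2$. Finally, $\mathcal R=-\partial_s^2\cU$
contributes $C_\delta\int_R^\infty w^{-4}ds\le C_\delta/R$, since $4p>1$. The part
$\ell-\rho\le s\le\ell-R$ is symmetric.

In the middle part we let constants depend on everything except $\rho$. There
$w\asymp\rho^{3/11}$, $\vk=O(\rho^{-1})$ and $\beta=O(\rho^{-2/11})$, and the cutoff
$\eta$ has an effect $O(\rho^{-\infty})$. By \eqref{5.2}, the error on each slice is
\[
O\Bigl(\frac{\rho^{-6/11}}{w^2}+\frac{\rho^{-2/11}}\rho+\frac{w^2}{\rho^2}
+\frac1{w^4}+\frac1{\rho w}\Bigr)=O(\rho^{-12/11}).
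\]
There are $O(\rho)$ slices, so the sum tends to $0$.

Now let $u^g=\alpha^{n/2}\sum c_\cC U_\cC$. Different bricks are disjoint, and the phase
factored out on the $l$th slice is the same for all cells. So \eqref{5.3} gives, for
large $\Lambda_0$ and $\rho$,
\begin{equation}\label{5.5}
\bigl\|\chi_1(-\Delta+W-k^2)u^g\bigr\|_*\le C_a\delta .
\end{equation}
Here $\chi_1(r)$ is a smooth cutoff, equal to $0$ for $r\le R+1$ and to $1$ for
$r\ge R+2$. Note that $R<s<\ell-R$ on the part of a tube where $\chi_1\neq0$.

{\it Step 5: gluing.} Consider the shell $R+1\le r\le R+2$ inside a cell $\cC$. There
$|y|^2/s=O(\delta^2)$, $w=\alpha s(1+O(1/R))$ and $\Theta=O_\delta(1/R)$. Hence
\[
\alpha^{n/2}U_\cC=r^{-n/2}e^{ikr}\bigl(\xi_\cC+O(\delta^2)+O_\delta(1/R)\bigr),
\]
and the remainder obeys the same bound after applying $\partial_r$, $\partial_k$ or
both. Let $u^{\rm out}=\alpha^{n/2}\sum c_\cC1_\cC U_\cC$ in the shell. By \eqref{5.4}
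and $c_\cC=c_{\cC'}$, we have there
\[
e^{i\omega}u^g=e^{i\omega}u^{\rm out}+e^{i\Pi}\,\overline{e^{i\omega}u^{\rm out}},
\qquad\Pi=\Pi_0+2\omega .
\]
With $b$ from Proposition \ref{P4.3}, put $v=v^+b$ and
\[
u=(1-\chi_1)\bigl(v+e^{i\Pi}\bar v\bigr)+\chi_1e^{i\omega}u^g .
\]
For $r\le\Lambda_0^2$ the function $(-\Delta+W-k^2)u$ equals $e^++e^{i\Pi}e^-$, and the
rest of $e^\pm$ has norm at most $C_a/\Lambda_0$. For $\Lambda_0^2\le r\le R$ we use
Proposition \ref{P4.3} and its complex conjugate. For $R\le r\le R+2$ the error of $v$
is at most $C_aC_\delta/R$, by \eqref{4.4} and $|W|\le C_\delta/R$. The commutator with
$\chi_1$ acts on $v-e^{i\omega}u^{\rm out}$ and its conjugate, and it contributes at
most $C_a\delta$ by \eqref{5.3}. The remaining error is \eqref{5.5}. Finally,
$\Pi'=\ell+O(\rho^{1-2p})$, so the conditions on $\Pi$ and $\ell$ hold for large $\rho$.
\end{proof}

\section{Absence of absolutely continuous spectrum}\label{S6}

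To use the approximate solutions, we substitute the operator itself for the energy.
Let $\zeta\in C_c^\infty$ be real and supported in the interior of $I$. For
$H=-\Delta+V$ with bounded $V$, and $e\in C^1(I;L^2)$, define
\[
\cD_H(e)=\int_IP_H\bigl((k^2,\infty)\bigr)\,\partial_k(\zeta e)\,dk .
\]
Functions on $I$ are extended by zero, and we write $h(\sqrt H)$ for the
corresponding function of $H$. If $e=h(k)g$ with a fixed vector $g$, then
$\cD_H(e)=(\zeta h)(\sqrt H)g$. Finite sums of such families are dense in $C^1(I;L^2)$,
and likewise in $C^1(I;H^2)$. Hence, for $h\in C^1(I)$ and $u\in C^1(I;H^2)$,
\begin{equation}\label{6.1}
\cD_H(he)=h(\sqrt H)\cD_H(e),\qquad\cD_H\bigl((H-k^2)u\bigr)=0,\qquad
\|\cD_H(e)\|\le C_\zeta\|e\|_* ,
\end{equation}
the last bound being a consequence of the first identity. In the same way,
\begin{equation}\label{6.2}
\cD_H(e)=\int_\R e^{itH}\hat e(t)\,dt,\qquad
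\hat e(t)=\frac1{2\pi}\int e^{-itk^2}\zeta e\,d(k^2).
\end{equation}
Here $\int\|\hat e\|\,dt\le C_\zeta\|e\|_{C^1}$ by Plancherel's theorem.

Let $K=-\Delta+V_0$ with $V_0$ bounded and compactly supported. We use the following
standard facts \cite{RS,Yaf2}. The spectrum of $K$ is purely a.c.~in $(0,\infty)$ and
pure point in $(-\infty,0]$. The wave operators
$\Omega_\pm=\text{s-}\lim_{t\to\pm\infty}e^{itK}e^{it\Delta}$ exist and are complete.
In the Fourier representation, $\Omega_+^*\Omega_-$ acts on the sphere $|\xi|=k$ by a
unitary operator $S(k)$ on $L^2(S)$, which is norm continuous in $k>0$, with $S(k)-1$
compact.

Let $I^2=\{k^2:k\in I\}$, and let $\mu_g^H$ denote the spectral measure of $H$ for a
vector $g$.

\begin{lemma}\label{L6.1}
Let $g\in\Ran P_K(I^2)$ and $\eta>0$. There are a real, bounded, compactly supported
$W$ with $\|W\|_\tau<\eta$ and an open set $O$ with $|O|<\eta$ such that
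$\mu_g^{K+W}(\R\setminus O)<\eta$.
\end{lemma}

\begin{proof}
Take $R_0$ so that $V_0=0$ for $r\ge R_0$. Let $W_m$, $\Pi_m$, $\ell_m$ be given by
Proposition \ref{P5.1} with $\delta=\delta_m\to0$. Put $H_m=K+W_m$ and
$U_m=\exp(-i\Pi_m(\sqrt{H_m}))$. By \eqref{6.1}, for each $a\in\cA$ and each $\zeta$
\[
U_m\cD_{H_m}(e^+)+\cD_{H_m}(e^-)\to0 .
\]
Since $\|W_m\|_\infty\to0$, \eqref{6.2} gives $\cD_{H_m}(e^\pm)\to\cD_K(e^\pm)$.

We compute these limits. Define $\hat v^\pm(t)$ as in \eqref{6.2}. Then
$\hat e^\pm=(K-i\partial_t)\hat v^\pm$, so
\[
\cD_K(e^\pm)=-i\,e^{itK}\hat v^\pm(t)\Big|_{t=-\infty}^{t=+\infty}.
\]
Recall that $e^{it\Delta}f-(2it)^{-d/2}e^{i|x|^2/4t}(\mathcal Ff)(x/2t)\to0$ in $L^2$ as
$t\to\pm\infty$, where $\mathcal F$ is the Fourier transform. Apply this in dimension
$1$ (in the variable $r$) and in dimension $d$. We find that $\hat v^+(t)\to0$ as
$t\to-\infty$ and $\hat v^+(t)-e^{it\Delta}f\to0$ as $t\to+\infty$, where
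\[
(\mathcal Ff)(k\theta)=c_1k^{1-n/2}\zeta(k)a(\theta)
\]
and $c_1\ne0$ depends only on $d$. Also $\hat v^-(t)=\overline{\hat v^+(-t)}$, and
$\bar f=c_2Jf$, where $Jf(x)=f(-x)$ and $c_2=\bar c_1/c_1$. Thus
$\cD_K(e^+)=-i\Omega_+f$ and $\cD_K(e^-)=ic_2\Omega_-Jf$.

The vectors $\Omega_+f$ span a dense subspace of $\Ran P_K(I^2)$. So on this space
$U_m$ converges strongly to the unitary operator $U=c_2\Omega_-J\Omega_+^*$, which
commutes with $K$. The same then holds for all integer powers. It follows that the
joint spectral measure $\nu_m$ of $(H_m,U_m)$ for $g$ converges weakly to the joint
spectral measure $\nu$ of $(K,U)$ for $g$.

The measure $\nu$ is carried by the set of $(k^2,z)$ with $k$ in the interior of $I$ and
$z$ in the spectrum of $c_2S(k)J$. This spectrum is countable, since $c_2S(k)J$ is a
compact perturbation of $c_2J$ and $J^2=1$. So $\nu$ is carried by a set of area zero in
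$I^2\times\{|z|=1\}$. Choose a finite union $\mathcal O$ of open rectangles in this
cylinder, of area less than $\eta$, with $\nu(\mathcal O)>\|g\|^2-\eta$. For large $m$
we also have $\nu_m(\mathcal O)>\|g\|^2-\eta$. But $U_m$ is a function of $H_m$, so
$\nu_m(\mathcal O)=\mu_g^{H_m}(O_m)$ with the open set
\[
O_m=\bigl\{k^2:(k^2,e^{-i\Pi_m(k)})\in\mathcal O\bigr\}.
\]
Since $\ell_m\to\infty$ and $\Pi_m'/\ell_m\to1$ uniformly, $|O_m|$ tends to the area of
$\mathcal O$ divided by $2\pi$. So $W_m$ and $O_m$ work for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.1}]
Part (i) was reduced to Theorem \ref{T3.4} in the introduction. For (ii), let
$\mathcal X$ be the closure of the real, bounded, compactly supported functions in the
norm $\|\cdot\|_\tau$. This is a Banach space whose elements tend to $0$ at infinity.
For $f\in L^2(\R^d)$ and $\eta>0$, let $\mathcal X_{f,\eta}$ be the set of
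$V\in\mathcal X$ for which there is an open $O$ with
\[
|O|<\eta,\qquad\mu_f^{-\Delta+V}(\R\setminus O)<\eta .
\]
This set is open, because the spectral measure is weakly continuous in $V$.

It is also dense. Given a compactly supported $V_0$, write $f=f_-+g+f'$, where
$f_-=P_K((-\infty,0])f$, $g=P_K(I^2)f$, and $I$ is so large that $\|f'\|$ is small. The
measure $\mu_{f_-}^K$ is carried by an open set $O_-$ of small length, and
$\mu_{f_-}^{K+W}(\R\setminus O_-)$ is small when $\|W\|_\tau$ is. Applying Lemma
\ref{L6.1} to $g$ and taking the set $O\cup O_-$, we get $V_0+W\in\mathcal X_{f,\eta}$
with $\|W\|_\tau$ as small as we like.

Let $\{f_j\}$ be dense in $L^2(\R^d)$. By Baire's theorem there is $V$ with
$\|V\|_\tau\le1$ which lies in all the sets $\mathcal X_{f_j,1/l}$. Then
$V\in\cV_\tau$, and the spectral measure of each $f_j$ is singular. Hence $-\Delta+V$
has no a.c.~spectrum.
\end{proof}

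\end{document}
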